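\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Wt}{\mathscr{W}}
\newcommand{\Ng}{\mathscr{N}}
\newcommand{\Co}{\mathcal{C}^1(A)}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Dom}{\mathrm{Dom}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
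\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the LAP for discrete Schr\"odinger operators]
{A short proof of the limiting absorption principle for discrete
Schr\"odinger operators with a Wigner-von Neumann potential and a slowly
decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gol\'enia and Mandich proved a limiting absorption principle, with
logarithmic weights, for the Laplacian on $\Z^d$ perturbed by a
Wigner-von Neumann potential and a long range potential of logarithmic
decay. We give a short, self-contained proof. It rests on the observation
that Mourre's differential inequality needs the commutator to be regular
only on the energy shell. Weighted commutator estimates, almost analytic
extensions and operator monotone functions are not used. The same argument
gives the endpoint Besov estimate under a Dini condition on the potential.
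\end{abstract}

\maketitle

\section{Introduction}

A limiting absorption principle (LAP) bounds the resolvent of a Hamiltonian
$H$ between weighted spaces, uniformly up to the real axis. It rules out
singular continuous spectrum and yields local decay. Mourre \cite{Mo}
derived such bounds, through a differential inequality, from the positivity
of a commutator $[H,\i A]$ on a spectral interval. The method was sharpened
in \cite{ABG}, \cite{Sa} and recently \cite{Kr}, and was applied on $\Z^d$
in \cite{BSa}. These works ask that $H$, or smooth local functions of $H$,
be at least of class $\mathcal{C}^{1,1}(A)$.

Wigner-von Neumann potentials violate this requirement when $A$ is the
generator of dilations, see \cite{GJ2} and \cite{Ma1}. They have been
treated instead by the weighted Mourre theory of \cite{GJ1}, \cite{G} and
\cite{GJ2}, in which $A$ is replaced by a bounded function $\varphi(A)$. On
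the lattice this was carried out by Mandich \cite{Ma1} for long range
potentials with power decay, and by Gol\'enia and Mandich \cite{GM} for
logarithmic decay. The purpose of this article is to give a simpler proof
of the main theorem of \cite{GM}.

We first fix the notation. Let $\Hi:=\ell^2(\Z^d)$, $d\geq1$, and
$\jp{x}:=(1+|x|^2)^{1/2}$. With $e_1,\dots,e_d$ the canonical basis, put
$(S_j\psi)(n):=\psi(n-e_j)$ and $(N_j\psi)(n):=n_j\psi(n)$. A sequence $V$
is identified with the operator of multiplication by $V$, and
$(\tau_jV)(n):=V(n-e_j)$. Let
\[
\Delta:=\sum_{j=1}^d(2-S_j-S_j^*),\qquad
A:=\frac{\i}{2}\sum_{j=1}^d\big((S_j-S_j^*)N_j+N_j(S_j-S_j^*)\big).
\]
The operator $A$ is essentially self-adjoint on the finitely supported
sequences \cite{GGo}, and $A$ also denotes its closure. For $w\in\R$ and
$k\in(0,2\pi)\setminus\{\pi\}$ set
\[
W(n):=w\,\frac{\sin(k(n_1+\dots+n_d))}{|n|},\qquad
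W_2(n):=w\,\frac{(-1)^{n_1+\dots+n_d}}{|n|},
\]
with $W(0)=W_2(0)=0$. The Hamiltonians are $H:=\Delta+V+W$ and
$H_2:=\Delta+V+W_2$, where $V$ is real and bounded. For $t\geq1$ let
$\ln_0(t):=1$, $\ln_1(t):=\ln(1+t)$ and $\ln_l(t):=\ln(1+\ln_{l-1}(t))$ for
$l\geq2$.

\medskip
\noindent\textbf{Hypothesis (H):} There are $m\in\N$ and $0\leq r<q$ such
that, as $|n|\to\infty$,
\[
|V(n)|+\sum_{j=1}^d|n_j(V-\tau_jV)(n)|
=O\Big(\ln_{m+1}^{-q}(|n|)\prod_{l=0}^m\ln_l^{-r}(|n|)\Big).
\]

Put $E_\pm(k):=2\pm2\cos(k/2)$ and $E(k):=4-4|\cos(k/2)|$. The energies
considered in \cite{GM} are
\begin{align*}
\mu(H)&:=(0,4)\setminus\{E_\pm(k)\}\quad\text{if }d=1,\\
\mu(H)&:=(0,E(k))\cup(4d-E(k),4d)\quad\text{if }d\geq2,\\
\mu(H_2)&:=[0,4d]\setminus\big(\{0,4,\dots,4d\}\cup\{2d\}\big).
\end{align*}
Let $P$ be the projection onto the pure point subspace of the Hamiltonian,
and $P^\perp:=1-P$. Spectral projections are denoted $E_J(\cdot)$, and
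$J^\pm:=\{z\in\C:\Re z\in J,\ \pm\Im z>0\}$.

\begin{theorem}[Gol\'enia and Mandich \cite{GM}]\label{thm:GM}
Suppose that \textbf{(H)} holds with $2=r<q$, and let $E\in\mu(H)$. There
is an open interval $I\ni E$ with the following property. Let $J\subset I$
be a compact interval, let $\Lambda=\jp{A}$ or $\Lambda=\jp{N}$, and let
\begin{equation}\label{eq:logweight}
\Wt(t):=t^{-1/2}\ln_{M+1}^{-p}(t)\prod_{l=0}^M\ln_l^{-1/2}(t),
\qquad M\geq m,\quad p>1/2.
\end{equation}
Then
\begin{gather}
\sup_{z\in J^\pm}\big\|\Wt(\Lambda)(H-z)^{-1}P^\perp\Wt(\Lambda)\big\|<\infty,
\label{eq:LAP}\\
\int_\R\big\|\Wt(\Lambda)e^{-\i tH}P^\perp E_J(H)\psi\big\|^2dt<\infty,
\qquad\psi\in\Hi.\label{eq:decay}
\end{gather}
If $PE_J(H)=0$, the spectrum of $H$ in $J$ is purely absolutely continuous.
The same statements hold for $H_2$ when $E\in\mu(H_2)$.
\end{theorem}

The particular form of the logarithms plays no role in our argument, and it
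is shorter to prove a more general statement. From now on, except in
Section \ref{sec:GM}, we treat $H$ and $H_2$ together by writing
\begin{equation}\label{eq:W}
H=\Delta+V+W,\qquad W(n)=\Re(ae^{\i\bk\cdot n})\,|n|^{-1}\quad(n\neq0),
\qquad\bk:=(k,\dots,k),
\end{equation}
with $a\in\C$, $k\in(0,2\pi)$ and $W(0)=0$. The two cases above are
$a=-\i w$ and $(a,k)=(w,\pi)$.

\medskip
\noindent\textbf{Hypothesis (D):} There is a non-decreasing Lipschitz
function $\rho:[1,\infty)\to(0,\infty)$ such that
\[
\int_1^\infty\frac{dt}{t\rho(t)}<\infty\qquad\text{and}\qquad
|V(n)|+\sum_{j=1}^d|n_j(V-\tau_jV)(n)|=O\big(1/\rho(\jp{n})\big).
\]

On $\T^d:=(\R/2\pi\Z)^d$ let $h(\xi):=\sum_j(2-2\cos\xi_j)$ and
$h_\pm(\xi):=h(\xi\pm\bk)$. Call $E\in\R$ \emph{admissible} if
\[
h(\xi)=E\quad\Longrightarrow\quad\nabla h(\xi)\neq0
\ \text{ and }\ h_\pm(\xi)\neq E.
\]
The condition on $h_\pm$ is dropped when $a=0$. For a self-adjoint operator
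$\Lambda\geq1$, let $B(\Lambda)$ be the space of vectors $f$ such that
\[
\|f\|_{B(\Lambda)}:=\sum_{j\geq0}2^{j/2}
\big\|E_{[2^j,2^{j+1})}(\Lambda)f\big\|<\infty.
\]

\begin{theorem}\label{thm:main}
Suppose that \textbf{(D)} holds and that $E$ is admissible. There is an
open interval $I\ni E$ such that, for every compact interval $J\subset I$
and for $\Lambda=\jp{A}$ or $\Lambda=\jp{N}$,
\begin{equation}\label{eq:Besov}
\sup_{z\in J^\pm}\big|\jp{f,(H-z)^{-1}P^\perp g}\big|
\leq c\,\|f\|_{B(\Lambda)}\|g\|_{B(\Lambda)},\qquad f,g\in B(\Lambda).
\end{equation}
Moreover \eqref{eq:LAP} and \eqref{eq:decay} hold for every non-increasing,
square integrable $\Wt:[1,\infty)\to(0,\infty)$, and the range of
$P^\perp E_J(H)$ lies in the absolutely continuous subspace of $H$.
\end{theorem}

\begin{remark}
Hypothesis \textbf{(H)} implies \textbf{(D)} as soon as $1\leq r<q$, see
Section \ref{sec:GM}. Thus the gap between $r=1$ and $r=2$, which is
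discussed in the introduction of \cite{GM}, disappears. For instance
$V(n)=\ln^{-q}(1+\jp{n})$ is covered for every $q>1$.
\end{remark}

Let us compare the two proofs. In \cite{GM} the commutator of $H$ with a
logarithmic function $\varphi(A/R)$ is expanded by the Helffer-Sj\"ostrand
formula. The remainders are controlled by comparing logarithms of $A$ with
logarithms of $N$, which is done with Loewner's theorem and polylogarithms.
That proof also relies on the abstract LAP of \cite{GJ2}, on the energy
localization lemmas of \cite{Ma1} and on the eigenfunction estimates of
\cite{Ma2}.

Here we go back to the differential inequality. The commutator $[H,\i A]$
is irregular, but for $I$ small there is a regular operator $D$ such that
$E_I(H)([H,\i A]-D)E_I(H)=0$. We build the dissipative term from $D$. The
difference $[H,\i A]-D$ then carries a factor $1-E_I(H)$, which cancels one
resolvent, so it needs no regularity at all. The weights enter only at the
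end, through the Cauchy-Schwarz inequality, and the only comparison between
$A$ and $N$ is $\|A\psi\|\leq c\|\jp{N}\psi\|$. Apart from basic
properties of the class $\Co$, the one result we quote is Kato's theorem on
smooth operators, which turns \eqref{eq:LAP} into local decay and absolute
continuity.

Several ingredients are borrowed. The differential inequality, including
the estimate of the terms with a factor $1-E_I(H)$, is Mourre's \cite{Mo}.
Its use for Besov bounds goes back to Jensen and Perry \cite{JP}. The
regularization of the vector and of the commutator, and the Dini condition,
follow \cite[Chapter 7]{ABG} and \cite{Sa}. That the oscillation vanishes
on a non-resonant energy shell is known from \cite{FH}, \cite{GJ2} and
\cite{Ma1}. Lemma \ref{lem:eig} is the first step of the method of Froese
and Herbst \cite{FH}; much faster decay on $\Z^d$ is proved in \cite{Ma2}.
The removal of an eigenvalue by adding its eigenprojection to $H$ is taken
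from Agmon, Herbst and Skibsted \cite{AHS}. What we add is the formulation
of Theorem \ref{thm:abstract}, where regularity is required of $D$ instead
of $H$, and the verification that it applies to \eqref{eq:W}.

The article is organized as follows. Section \ref{sec:abstract} contains
the abstract LAP. In Section \ref{sec:Mourre} we construct $D$. Section
\ref{sec:eig} deals with the eigenfunctions. Theorems \ref{thm:main} and
\ref{thm:GM} are proved in Section \ref{sec:proof}. Inner products are
linear in the second argument, and $c$ is a constant whose value may change
from line to line.

\section{Basics of the abstract Mourre theory}\label{sec:abstract}

In this section $A$ and $T$ are self-adjoint operators in an arbitrary
Hilbert space, $T$ is bounded, and $U_t:=e^{\i tA}$.

\subsection{Operator regularity}
A bounded operator $X$ is of class $\Co$ if $t\mapsto U_{-t}XU_t$ is
strongly $C^1$. We denote the derivative at $t=0$ by $[X,\i A]_\circ$. We
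use the following standard facts \cite[Sections 5.1 and 6.2]{ABG}.
\begin{itemize}
\item $X\in\Co$ if and only if the form $[X,\i A]$, defined on a core of
$A$, is bounded. In that case it is the form of $[X,\i A]_\circ$ on all of
$\Dom[A]$.
\item If $X\in\Co$ is invertible, then $X^{-1}\in\Co$ and
$[X^{-1},\i A]_\circ=-X^{-1}[X,\i A]_\circ X^{-1}$.
\item If $T\in\Co$ and $\chi\in C_c^\infty(\R)$, then $\chi(T)\in\Co$.
\end{itemize}
We say that a bounded operator $X$ is \emph{Dini} if
\[
\int_0^1\omega_X(t)\,\frac{dt}{t}<\infty,\qquad
\omega_X(t):=\|U_{-t}XU_t-X\|=\|[X,U_t]\|.
\]
The Dini operators form an algebra, since
$\omega_{XY}\leq\omega_X\|Y\|+\|X\|\omega_Y$. It contains $\Co$, because
$\omega_X(t)=O(t)$ for $X\in\Co$.

\begin{lemma}[Virial identity]\label{lem:virial}
Let $T\in\Co$ and $\lambda\in\R$. If $g:=(T-\lambda)v$ belongs to
$\Dom[A]$, then $\jp{v,[T,\i A]_\circ v}=2\Im\jp{v,Ag}$.
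\end{lemma}

\begin{proof}
Differentiate $\jp{v,[T,U_t]v}=\jp{U_{-t}g,v}-\jp{v,U_tg}$ at $t=0$.
\end{proof}

\subsection{A LAP from regularity on the energy shell}
Let $I$ be an open interval, and let $X$ be a bounded operator with
$E_I(T)XE_I(T)=0$. Then $X=(1-E_I(T))X+E_I(T)X(1-E_I(T))$. Hence, for
$\lambda\in I$ and all vectors $u,v$,
\begin{equation}\label{eq:offshell}
|\jp{v,Xu}|\leq\frac{\|X\|}{\operatorname{dist}(\lambda,\R\setminus I)}
\Big(\|(T-\lambda)v\|\,\|u\|+\|v\|\,\|(T-\lambda)u\|\Big).
\end{equation}

\begin{theorem}\label{thm:abstract}
Let $T\in\Co$ and $C:=[T,\i A]_\circ$. Suppose that there are an open
interval $I$, a number $\gamma>0$ and a self-adjoint Dini operator $D$ such
that
\begin{equation}\label{eq:hyp}
E_I(T)\,C\,E_I(T)=E_I(T)\,D\,E_I(T)\geq\gamma E_I(T).
\end{equation}
Let $\Lambda\geq1$ be self-adjoint, with $\Dom[\Lambda]\subset\Dom[A]$ and
$\|A\psi\|\leq c\|\Lambda\psi\|$ on $\Dom[\Lambda]$. Then for every compact
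interval $J\subset I$,
\[
\sup_{z\in J^\pm}|\jp{f,(T-z)^{-1}g}|
\leq c\,\|f\|_{B(\Lambda)}\|g\|_{B(\Lambda)},\qquad f,g\in B(\Lambda).
\]
\end{theorem}

\begin{proof}
Choose $\chi\in C_c^\infty(I)$, real and equal to $1$ on an open interval
$I'\supset J$. The operator $\chi(T)D\chi(T)+\gamma(1-\chi(T)^2)$ is Dini,
is bounded below by $\gamma$, and satisfies \eqref{eq:hyp} on $I'$. We may
therefore assume that $D\geq\gamma$. By polarization and complex
conjugation, it is enough to treat $f=g$ with $\|f\|_{B(\Lambda)}=1$, and
$z=\lambda+\i\eta$ with $\lambda\in J$, $\eta>0$. The constants below do
not depend on $f$, on $z$, or on $\epsilon\in(0,1]$.

Define, with a strong integral,
\[
D_t:=U_{-t}DU_t,\qquad L_\epsilon:=\int_0^\epsilon D_t\,dt,\qquad
G_\epsilon:=(T-z-\i L_\epsilon)^{-1}.
\]
Since $\gamma\epsilon\leq L_\epsilon\leq\|D\|\epsilon$, the inverse exists
and $\|G_\epsilon\|\leq(\eta+\gamma\epsilon)^{-1}$. Put
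\[
f_\epsilon:=e^{-\epsilon\Lambda}f,\qquad u:=G_\epsilon f_\epsilon,\qquad
v:=G_\epsilon^*f_\epsilon,\qquad
F(\epsilon):=\jp{f_\epsilon,G_\epsilon f_\epsilon}.
\]
We have $\Im F=\jp{u,(\eta+L_\epsilon)u}=\jp{v,(\eta+L_\epsilon)v}$. We
also have $(T-\lambda)u=f_\epsilon+\i(\eta+L_\epsilon)u$, a similar
identity for $v$, and
$\|\eta+L_\epsilon\|\,\|G_\epsilon\|\leq\|D\|/\gamma$. Therefore
\begin{equation}\label{eq:quadratic}
\|u\|+\|v\|\leq c\,\epsilon^{-1/2}|F|^{1/2},\qquad
\|(T-\lambda)u\|+\|(T-\lambda)v\|\leq c\,\|f_\epsilon\|.
\end{equation}

The formula $U_{-s}L_\epsilon U_s=\int_s^{s+\epsilon}D_t\,dt$ shows that
$L_\epsilon\in\Co$ and $[L_\epsilon,\i A]_\circ=D_\epsilon-D$. Hence
$G_\epsilon\in\Co$, and
\[
[G_\epsilon,A]_\circ=G_\epsilon(\i C+D_\epsilon-D)G_\epsilon,\qquad
\partial_\epsilon G_\epsilon=\i G_\epsilon D_\epsilon G_\epsilon,
\]
where the derivative is a strong one. Subtracting the first identity from
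the second, and using $\partial_\epsilon f_\epsilon=-\Lambda f_\epsilon$,
we find
\[
F'=\jp{v,(A-\Lambda)f_\epsilon}-\jp{(A+\Lambda)f_\epsilon,u}
+(\i-1)\jp{v,(D_\epsilon-D)u}+\i\jp{v,(D-C)u}.
\]
Apply \eqref{eq:offshell} to the last term and \eqref{eq:quadratic} to all
four. As $\|f_\epsilon\|\leq\|\Lambda f_\epsilon\|$, this gives
\begin{equation}\label{eq:diffineq}
|F'|\leq c\,\frac{\|\Lambda f_\epsilon\|}{\sqrt\epsilon}\,|F|^{1/2}
+c\,\frac{\omega_D(\epsilon)}{\epsilon}\,|F|
\leq c\Big(\frac{\|\Lambda f_\epsilon\|}{\sqrt\epsilon}
+\frac{\omega_D(\epsilon)}{\epsilon}\Big)(1+|F|).
\end{equation}
The function $\omega_D(\epsilon)/\epsilon$ is integrable on $(0,1)$ by
assumption, and
\[
\int_0^1\|\Lambda f_\epsilon\|\frac{d\epsilon}{\sqrt\epsilon}
\leq\sum_{j\geq0}\big\|E_{[2^j,2^{j+1})}(\Lambda)f\big\|
\int_0^\infty2^{j+1}e^{-2^j\epsilon}\frac{d\epsilon}{\sqrt\epsilon}
=2\sqrt\pi.
\]
So the variation of $\ln(1+|F|)$ on $(0,1]$ is at most $c$. Since
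$|F(1)|\leq1/\gamma$ and $F(\epsilon)\to\jp{f,(T-z)^{-1}f}$ as
$\epsilon\to0$, the theorem follows.
\end{proof}

\section{Verifying the Mourre estimate}\label{sec:Mourre}

We return to $\ell^2(\Z^d)$ and assume \textbf{(D)}. Through the Fourier
transform $\psi\mapsto\sum_n\psi(n)e^{-\i n\cdot\xi}$, a function
$b\in C^\infty(\T^d)$ defines a bounded operator. We denote it again by $b$
and call it a \emph{smooth multiplier}. Thus $S_j=e^{-\i\xi_j}$ and
$\Delta=h$.

\subsection{Negligible operators}
Let $\rho_N:=\rho(\jp{N})$. Note that $\rho(t)\to\infty$ and
$\rho(t)\leq ct$. Let $\Ng$ be the space of bounded operators $K$ such that
\[
\|K\psi\|\leq c\,\|\rho_N^{-1}\psi\|\quad\text{for all }\psi\in\Hi,
\]
or equivalently $K=X\rho_N^{-1}$ with $X$ bounded. We write $X\equiv Y$ if
$X-Y\in\Ng$. Every sequence which is $O(1/\rho(\jp{n}))$ belongs to $\Ng$.
This applies to $V$, to $W$, and to all sequences which are $O(1/\jp{n})$.

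\begin{lemma}\label{lem:negligible}
\leavevmode
\begin{enumerate}
\item The elements of $\Ng$ are compact. The space $\Ng$ is stable under
multiplication on the left by bounded operators, and on the right by
bounded sequences and smooth multipliers.
\item Let $T$ be bounded and self-adjoint, $b$ a real smooth multiplier and
$Y$ a bounded operator. If $TY\equiv Yb$, then $\chi(T)Y\equiv Y\chi(b)$
for all $\chi\in C_c^\infty(\R)$.
\item Every self-adjoint $K\in\Ng$ is Dini.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\rho$ is Lipschitz and $\rho\geq\rho(1)>0$, we have
$\rho(\jp{n})\leq c\jp{n'}\rho(\jp{n+n'})$ for $n,n'\in\Z^d$. So the shift
by $n'$ increases the norm $\|\rho_N^{-1}\psi\|$ by a factor of at most
$c\jp{n'}$. Expanding $b$ in its Fourier series gives
\begin{equation}\label{eq:mult}
\|\rho_N^{-1}b\psi\|\leq c\sum_{n'}\jp{n'}|\hat b(n')|\,\|\rho_N^{-1}\psi\|
\leq c\,\|b\|_{C^{d+2}}\|\rho_N^{-1}\psi\|.
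\end{equation}
This proves the assertion on multipliers. The others are clear, because
$\rho_N^{-1}$ is compact and commutes with sequences.

(2) By Duhamel's formula,
\[
e^{\i tT}Y-Ye^{\i tb}=\i\int_0^te^{\i sT}(TY-Yb)e^{\i(t-s)b}\,ds.
\]
As $\|e^{\i sb}\|_{C^{d+2}}\leq c\jp{s}^{d+2}$, \eqref{eq:mult} yields
$\|(e^{\i tT}Y-Ye^{\i tb})\psi\|\leq c\jp{t}^{d+3}\|\rho_N^{-1}\psi\|$.
Integrate against the Fourier transform of $\chi$, which decreases rapidly.

(3) The definition of $A$ gives $\Dom[\jp{N}]\subset\Dom[A]$ and
\begin{equation}\label{eq:AN}
\|A\psi\|\leq c\,\|\jp{N}\psi\|.
\end{equation}
Splitting a vector into its parts in $\{\jp{n}\leq R\}$ and $\{\jp{n}>R\}$,
we get $\|(U_t-1)\rho_N^{-1}\|\leq c|t|R+2/\rho(R)$ for $R\geq1$. Write
$K=X\rho_N^{-1}=\rho_N^{-1}X^*$ and take $R=t^{-1/2}$, $0<t\leq1$. Then
\[
\omega_K(t)\leq\|K(U_t-1)\|+\|(U_t-1)K\|
\leq c\big(t^{1/2}+1/\rho(t^{-1/2})\big),
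\]
and this is integrable with respect to $dt/t$ by \textbf{(D)}.
\end{proof}

\subsection{The commutators}
In the Fourier variable,
$\i A=-\nabla h\cdot\nabla-\frac12\operatorname{div}\nabla h$. Hence every
smooth multiplier $b$ is of class $\Co$, with
$[b,\i A]_\circ=\nabla h\cdot\nabla b$. In particular
$[\Delta,\i A]_\circ=|\nabla h|^2$.

In the position variable,
$\i A=\sum_j\big(S_j^*(N_j-\frac12)-(N_j-\frac12)S_j\big)$. So for a real
sequence $y$ we have, on finitely supported vectors,
\[
[y,\i A]=\sum_{j=1}^d(y_jS_j+S_j^*y_j),\qquad
y_j(n):=\big(\tfrac12-n_j\big)(y-\tau_jy)(n).
\]
For $y=V$, hypothesis \textbf{(D)} gives $y_j\in\Ng$. For $y=W$, with
$\nu_j(n):=n_j/\jp{n}$,
\[
y_j(n)=-\nu_j(n)\Re\big(a(1-e^{-\i k})e^{\i\bk\cdot n}\big)+O(1/\jp{n}).
\]
Moreover $\nu_j$ changes by $O(1/\jp{n})$ under a unit shift. It follows
that $H\in\Co$, and that modulo $\Ng$ the operator
$[H,\i A]_\circ-|\nabla h|^2$ is a linear combination of the operators
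\begin{equation}\label{eq:Y}
Y=\nu_j\,e^{\pm\i\bk\cdot N}S,\qquad1\leq j\leq d,\quad S\in\{S_j,S_j^*\}.
\end{equation}
These terms are absent if $a=0$. Since $[\Delta,\nu_j]\equiv0$ and
$\Delta e^{\pm\i\bk\cdot N}=e^{\pm\i\bk\cdot N}h_\pm$, they satisfy
\begin{equation}\label{eq:intertwine}
\Delta Y\equiv Yh_\pm.
\end{equation}

\subsection{The commutator on the energy shell}
We allow an additional perturbation $Q$, which will be either $0$ or an
eigenprojection.

\begin{proposition}\label{prop:shell}
Let $E$ be admissible. Let $Q\in\Co$ be self-adjoint with $Q\equiv0$ and
$[Q,\i A]_\circ\equiv0$, and put $T:=H+Q$. There are an open interval
$I_1\ni E$, a smooth multiplier $b$ with $\min b>0$, and a self-adjoint
$K\in\Ng$ such that
\[
E_{I_1}(T)\,[T,\i A]_\circ\,E_{I_1}(T)=E_{I_1}(T)\,(b+K)\,E_{I_1}(T).
\]
\end{proposition}

\begin{proof}
By compactness of $\T^d$ there is an open interval $I_0\ni E$ such that
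$h(\xi)\in I_0$ implies $\nabla h(\xi)\neq0$ and, if $a\neq0$,
$h_\pm(\xi)\notin I_0$. Take $\chi\in C_c^\infty(I_0)$, real and equal to
$1$ on an open interval $I_1\ni E$. Take $b\in C^\infty(\T^d)$ strictly
positive and equal to $|\nabla h|^2$ on $h^{-1}(\operatorname{supp}\chi)$.
It suffices to show that
\[
K:=\chi(T)\big([T,\i A]_\circ-b\big)\chi(T)
\]
belongs to $\Ng$. We use Lemma \ref{lem:negligible}(1) without further
mention.

Since $T\equiv\Delta$, Lemma \ref{lem:negligible}(2) gives
$\chi(T)\equiv\chi(h)$. So $K\equiv\chi(T)([T,\i A]_\circ-b)\chi(h)$. Now
$(|\nabla h|^2-b)\chi(h)=0$. Hence, modulo $\Ng$, $K$ is a linear
combination of the operators $\chi(T)Y\chi(h)$ with $Y$ as in \eqref{eq:Y}.
By \eqref{eq:intertwine} we have $TY\equiv Yh_\pm$, and Lemma
\ref{lem:negligible}(2) gives
\[
\chi(T)Y\chi(h)\equiv Y\chi(h_\pm)\chi(h)=0.\qedhere
\]
\end{proof}

\section{A preliminary lemma for the proof of Theorem \ref{thm:main}}
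\label{sec:eig}

Let $P_E$ be the orthogonal projection onto $\ker(H-E)$, which may be
trivial.

\begin{lemma}\label{lem:eig}
Suppose that \textbf{(D)} holds and that $E$ is admissible. Then
$\jp{N}^2P_E$ is bounded. Consequently $P_E\in\Co$, $P_E\equiv0$ and
$[P_E,\i A]_\circ\equiv0$.
\end{lemma}

\begin{proof}
Write $\Lambda:=\jp{N}$ and $C:=[H,\i A]_\circ$. Proposition
\ref{prop:shell} with $Q=0$, together with \eqref{eq:offshell}, shows that
for all $v\in\Hi$,
\begin{equation}\label{eq:Mourre}
(\min b)\|v\|^2\leq\jp{v,Cv}
+c\,\|v\|\big(\|\rho_N^{-1}v\|+\|(H-E)v\|\big).
\end{equation}
Let $H\psi=E\psi$. For $\delta>0$ put
\[
Z:=(1+\delta\Lambda^2)^{-1},\qquad\phi:=Z\psi,\qquad
v:=\Lambda^2\phi=\delta^{-1}(\psi-\phi),\qquad\zeta:=ZA\phi.
\]
The operator $A$ maps $\Dom[\Lambda^{s+1}]$ into $\Dom[\Lambda^s]$ for
$s\geq0$. So $\phi\in\Dom[\Lambda^2]$ and $\zeta\in\Dom[\Lambda^3]$, which
justifies the computations below. The constants will not depend on $\delta$
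or $\psi$.

From $[\Delta,N_j]=S_j-S_j^*$ we get the identity of finite difference
operators $[H,\Lambda^2]=-2\i A$. The equation
$(H-E)(1+\delta\Lambda^2)\phi=0$ thus becomes $(H-E)\phi=2\i\delta\zeta$,
that is,
\[
(H-E)v=-2\i\zeta.
\]
By Lemma \ref{lem:virial},
\[
\jp{v,Cv}=-4\Re\jp{\Lambda^2\phi,A\zeta}
=-4\jp{A\phi,\Lambda^2ZA\phi}-4\Re\jp{v,\Lambda^{-2}[\Lambda^2,A]\zeta}.
\]
The first term on the right is non-positive. The operator
$\Lambda^{-2}[\Lambda^2,A]$ is bounded, because $[\Lambda^2,A]$ is a finite
sum of unit shifts with coefficients $O(\jp{n}^2)$. So
$\jp{v,Cv}\leq c\|v\|\|\zeta\|$. By \eqref{eq:AN},
\[
\|\zeta\|\leq\|A\phi\|\leq c\|\Lambda^{-1}v\|\leq c\|\rho_N^{-1}v\|.
\]
Inserting these bounds in \eqref{eq:Mourre} gives
$\|v\|\leq c_1\|\rho_N^{-1}v\|$ for some constant $c_1$. Choose $R$ with
$\rho(R)\geq2c_1$. Since $|v(n)|\leq R^2|\psi(n)|$ for $\jp{n}\leq R$,
\[
\|v\|\leq\tfrac12\|v\|+c_1\rho(1)^{-1}R^2\|\psi\|.
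\]
Letting $\delta\to0$, we obtain $\|\Lambda^2\psi\|\leq c\|\psi\|$ by
monotone convergence.

It follows that $P_E=\Lambda^{-2}(\Lambda^2P_E)$ is compact, and so has
finite rank. If $(\psi_l)$ is an orthonormal basis of its range, then
$\psi_l$ and $A\psi_l$ belong to $\Dom[\Lambda]\subset\Dom[\rho_N]$. Hence
$P_E=\sum_l|\psi_l\rangle\langle\psi_l|$ and
$[P_E,A]=\sum_l\big(|\psi_l\rangle\langle A\psi_l|
-|A\psi_l\rangle\langle\psi_l|\big)$ both lie in $\Ng$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:GM}}
\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $T:=H+P_E$. The operators $T$ and $H$ have the same pure point subspace
and coincide on the range of $P^\perp$, but $E$ is not an eigenvalue of
$T$. By Lemma \ref{lem:eig}, Proposition \ref{prop:shell} applies to $T$.
Let $I_1$, $b$, $K$ be as given there, and put $\gamma:=\frac12\min b$. The
operator $D:=b+K$ is Dini, by Lemma \ref{lem:negligible}(3) and because
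$b\in\Co$.

As the open interval $I$ shrinks to $E$, $E_I(T)$ tends strongly to $0$.
Since $K$ is compact, we can fix $I$ with $E\in I\subset I_1$ and
$\|E_I(T)K\|\leq\gamma$. Then \eqref{eq:hyp} holds on $I$. Theorem
\ref{thm:abstract} now applies to $T$ with $\Lambda=\jp{A}$, and also with
$\Lambda=\jp{N}$ by \eqref{eq:AN}. By \eqref{eq:hyp} and Lemma
\ref{lem:virial}, $T$ has no eigenvalue in $I$. Therefore, for $z\in J^\pm$,
\[
(H-z)^{-1}P^\perp=(T-z)^{-1}-(T-z)^{-1}P,\qquad
\|(T-z)^{-1}P\|\leq\operatorname{dist}(J,\R\setminus I)^{-1}.
\]
As $\|f\|\leq\|f\|_{B(\Lambda)}$, this proves \eqref{eq:Besov}.

If $\Wt$ is non-increasing and square integrable, the Cauchy-Schwarz
inequality gives
\[
\|\Wt(\Lambda)f\|_{B(\Lambda)}^2\leq\|f\|^2\sum_{j\geq0}2^j\Wt(2^j)^2
\leq\|f\|^2\Big(\Wt(1)^2+2\int_1^\infty\Wt(t)^2dt\Big).
\]
This yields \eqref{eq:LAP}, as well as the same bound with $(T-z)^{-1}$ in
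place of $(H-z)^{-1}P^\perp$.

Finally we recall Kato's theorem \cite[Theorems XIII.23 and XIII.30]{RS}.
Let $T$ and $X$ be bounded self-adjoint operators, and $J$ a compact
interval, with $\sup_{z\in J^\pm}\|X(T-z)^{-1}X\|<\infty$. Then
$\int_\R\|Xe^{-\i tT}E_J(T)\psi\|^2dt\leq c\|\psi\|^2$ for all $\psi$, and
the range of $E_J(T)X$ lies in the absolutely continuous subspace of $T$.
We apply this to $X=\Wt(\Lambda)$, which has dense range. Since
$E_J(T)=P^\perp E_J(H)$, and $T=H$ on the range of this projection, we
obtain \eqref{eq:decay} and the last assertion of the theorem.\qed

\subsection{Proof of Theorem \ref{thm:GM}}\label{sec:GM}
It remains to check that the potential, the weights and the energies of
Theorem \ref{thm:GM} are covered by Theorem \ref{thm:main}.

On $[1,\infty)$ the derivative of $\ln_{M+1}$ is comparable to
$t^{-1}\prod_{l=0}^M\ln_l^{-1}(t)$. Hence
\[
\int_1^\infty t^{-1}\ln_{M+1}^{-s}(t)\prod_{l=0}^M\ln_l^{-1}(t)\,dt<\infty,
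\qquad M\in\N,\quad s>1.
\]
Taking $s=2p$ shows that the decreasing weight \eqref{eq:logweight} is
square integrable. Taking $s=q$ and $M=m$ shows that \textbf{(H)}, with
$1\leq r<q$, implies \textbf{(D)} with
$\rho=\ln_{m+1}^q\prod_{l=0}^m\ln_l$.

The critical values of $h$ are $0,4,\dots,4d$. None of them is in $\mu(H)$
or $\mu(H_2)$, since $E(k)\leq4$. Suppose next that $h(\xi)=h_+(\xi)=E$.
The case of $h_-$ reduces to this one by a translation of $\xi$. Then
\[
2E=h(\xi)+h_+(\xi)=4d-4\cos(k/2)\sum_{j=1}^d\cos(\xi_j+k/2).
\]
For $H_2$ we have $k=\pi$, so $E=2d\notin\mu(H_2)$. For $H$ with $d\geq2$
we get
\[
\min(E,4d-E)\geq2d\,(1-|\cos(k/2)|)\geq E(k),
\]
so $E\notin\mu(H)$. For $H$ with $d=1$, the equation
$\cos\xi=\cos(\xi+k)$ forces $\xi\in-k/2+\pi\Z$, so
$E=E_\pm(k)\notin\mu(H)$. Thus all the energies in Theorem \ref{thm:GM} are
admissible.\qed

\end{document}
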